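\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Superconvergence over quantum permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a cumulant form of the integration formula for quantum
permutation groups, with estimates of optimal order in all degrees.
As a consequence, the law of $u_{11}+\ldots+u_{ss}$ is at total variation
distance of exact order $(n-s)/n^2$ from the free Poisson law. We also
prove convergence of densities, of spectra, and of norms of polynomials,
for general sums of coordinates.
\end{abstract}

\maketitle

\section*{Introduction}

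The coordinates of Wang's quantum permutation group $Q_n=S_n^+$ are the
entries $u_{ij}$ of a universal magic unitary matrix (\cite{wa}).
Banica and Collins expressed their joint moments by a Weingarten
formula in \cite{bc}. They deduced that for $s/n\to t$ the variable
$$\chi_s=u_{11}+\ldots+u_{ss}$$
converges in moments to the free Poisson law $\mu_t$.

Their argument treats one moment at a time, so it does not control atoms,
densities or spectra. The closest later work is of three kinds:
\begin{enumerate}
\item The Weingarten estimates were refined, in each fixed degree, in
\cite{bcs}, \cite{cs}. Brannan and Collins then expanded each
Weingarten coefficient as a series of constant sign, counting paths
in a graph (\cite{brc}).
\item Some special laws were computed: that of $\chi_2$ for $n=4$
(\cite{pa}), that of a coordinate of the free orthogonal quantum group
(\cite{bcz}), and from the latter, that of the sum of a
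$\sqrt n\times\sqrt n$ block of $u$ (\cite{bbc}). The last two
superconverge in the sense of Bercovici and Voiculescu (\cite{bv}):
their supports and densities converge. Banica, Bichon and Curran ask
whether this holds for other blocks (\cite{bbc}, Section 4, question 5).
\item Brannan proved convergence of norms of polynomials for the free
orthogonal quantum groups. He left the case of $Q_n$ open, because the
available rapid decay constants grow with $n$ (\cite{br}, Section 4).
\end{enumerate}

We obtain such analytic statements for $Q_n$ without computing any
law explicitly. We decompose the Weingarten matrix into non-crossing
cumulants $\kappa(P,Q)$, indexed by non-crossing pairings of $2k$ points,
and we prove that
$$\sum_{P,Q}n^{-d(P,Q)/2}\,|\kappa(P,Q)|\leq 6\left(\frac{864}{n}\right)^{k-1}$$
for all $n\geq36$ and all $k$, where $d(P,Q)=k-|P\vee Q|$. The power of
$n$ is optimal.

The first application concerns the sum $X_E$ of the coordinates lying in an
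arbitrary set $E$ of positions. If $E$ has at most $D$ elements in each
row and column, then
$$d_{TV}\left({\rm law}(X_E),\,\mu_{|E|/n}\right)\leq C\,\frac Dn$$
with $C$ an absolute constant. This is the free counterpart of the
Chen--Stein bound for random permutations (\cite{bhj}, Chapter 4).
When $D$ is small compared to $n$ and $|E|$ we also determine the atom,
and estimate the density and the support. Together with a central limit
version, this answers the question in \cite{bbc}.

For diagonal coefficients we find the exact order of the error, for all
$n\geq4$ and all $1\leq s\leq n$:
$$d_{TV}\left({\rm law}(\chi_s),\,\mu_{s/n}\right)\asymp\frac{n-s}{n^2}$$

Moreover, once $n$ exceeds an absolute constant, the law of each
$\chi_s$ with $s\geq2$ consists of a mass $1-s/n$ at $0$ and of an
analytic density on a single interval, contained in the support of
$\mu_{s/n}$. The various regimes are as follows:
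\begin{center}
\begin{tabular}[t]{|l|l|l|l|}
\hline $s$&ends of the interval&shape&distance\\
\hline $1$&$1$&atom&$1/n$\\
\hline $2\leq s=o(n)$&$\simeq1\pm2\sqrt{(s-1)/n}$&$\simeq$ semicircle&$\asymp1/n$\\
\hline $tn$, $0<t<1$&$(1\pm\sqrt t)^2+O(1/n)$&$\simeq$ free Poisson&$\asymp1/n$\\
\hline $n$&$0$ and $4$&free Poisson&$0$\\
\hline
\end{tabular}
\end{center}
\bigskip

Finally, we show that sums over disjoint sets converge strongly to free
families of free Poisson variables. This is a theorem of the type asked for in
\cite{br}.

Section 1 recalls the results that we use. Sections 2--3 contain the
cumulant estimate and the integration formula, Sections 4--5 deal with
laws, and Section 6 with norms.

\section{Quantum permutation groups}

We assume $n\geq4$, and we write $[n]=\{1,\ldots,n\}$. Constants implied by
$O(\cdot)$ and $\asymp$ are absolute. For free probability we refer to \cite{ns}.

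\begin{definition}
The algebra $A_s(n)$ of functions on $Q_n$ is the universal
$C^*$-algebra on projections $u_{ij}$, $i,j\in[n]$, whose sum
along each row and each column is $1$.
\end{definition}

Its Haar state is a trace, denoted by an integral. Norms and spectra are
always taken in the GNS representation of this trace.

Let $NC(k)$ be the set of non-crossing partitions of $[k]$. We write $|p|$
for the number of blocks, $\leq$ for refinement, and $\vee$ for the
join in the lattice of all partitions. For a multi-index $i$, the symbol
$\delta_{pi}$ is $1$ if $i$ is constant on the blocks of $p$, and $0$
otherwise. Our starting point is Theorem 2.1 of \cite{bc}.

\begin{theorem}
The matrix $(n^{|p\vee q|})_{p,q\in NC(k)}$ has an inverse $W_{kn}$, and
$$\int u_{i_1j_1}\ldots u_{i_kj_k}=\sum_{p,q\in NC(k)}\delta_{pi}\delta_{qj}W_{kn}(p,q)$$
\end{theorem}

To an interval $I=[x_-,x_+]\subset[0,\infty)$ we associate the measure
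$$\sigma_I=\frac{\sqrt{(x_+-x)(x-x_-)}}{2\pi x}\,1_I(x)\,dx$$
of mass $(\sqrt{x_+}-\sqrt{x_-})^2/4$. The free Poisson law of parameter $t>0$ is then
$$\mu_t=(1-t)_+\,\delta_0+\sigma_{I_t},\qquad I_t=[(1-\sqrt t)^2,(1+\sqrt t)^2]$$

As computed in \cite{bc}, Theorem 1.1 gives $\int u_{ij}=1/n$, and
\begin{equation}\label{known}
{\rm law}(\chi_n)=\mu_1,\qquad\int\chi_s^2=\frac sn\left(1+\frac{s-1}{n-1}\right)
\end{equation}

\begin{definition}
For a nonempty set $E\subset[n]^2$ we put
$$X_E=\sum_{e\in E}u_e,\qquad t=\frac{|E|}n,\qquad\theta=\frac Dn$$
where $D$ is the largest number of elements of $E$ in a row or a column.
The law of $X_E$ is denoted $\nu_E$.
\end{definition}

Observe that $t\leq D\leq n$. The support projection of $X_E$ is the supremum
of the $u_e$, and has trace at most $t$. Thus
\begin{equation}\label{rank}
\nu_E((0,\infty))\leq\min(1,t)
\end{equation}

We use the distance $d_{TV}(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$, over Borel sets $B$.

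Let $NC_2(2k)$ be the set of non-crossing pairings of $[2k]$, whose
blocks we call arcs. The fattening $p\to\tilde p$ is the bijection
$NC(k)\to NC_2(2k)$ which replaces each block $\{m_1<\ldots<m_r\}$ by the
arcs $\{2m_1-1,2m_r\}$ and $\{2m_l,2m_{l+1}-1\}$, $l<r$. Thus $|p|$ is
the number of arcs of $\tilde p$ whose left end is odd.

For $P,Q\in NC_2(2k)$ the blocks of $P\vee Q$ are called loops, and we put
$d(P,Q)=k-|P\vee Q|$. The formula below is from \cite{ks}.

\begin{proposition}
We have
$$d(\tilde p,\tilde q)=|p|+|q|-2|p\vee q|\leq k-|p\vee q|$$
Also, if $P,P'$ differ in exactly two arcs, then $d(P',Q)=d(P,Q)\pm1$.
\end{proposition}

\begin{proof}
Consider the planar graph whose vertices are the blocks of $p$ and the
blocks of $q$, with one edge for each element of $[k]$. It has
$|p\vee q|$ components, and the loops of $\tilde p\vee\tilde q$ are the
boundaries of the faces of these components. Euler's formula gives the equality,
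and the inequality holds because each component has a face.

Erasing two arcs of $P$ leaves two open paths, which $P$ and $P'$ close
into one or two loops. So $d(P,Q)$ and $d(P',Q)$ differ by at most $1$. By the
equality, their sum has the parity of $d(P,P')=1$.
\end{proof}

\section{Weingarten cumulants}

Let $z$ be a variable, and consider the following matrices, indexed by $NC_2(2k)$:
$$g(P,Q)=z^{d(P,Q)},\qquad w=g^{-1}$$

Since $g$ is the identity at $z=0$, the entries of $w$ are rational
functions, regular at $0$. By Proposition 1.1, at $z=n^{-1/2}$ we have
\begin{equation}\label{Ww}
W_{kn}(p,q)=z^{|p|+|q|}\,w(\tilde p,\tilde q)
\end{equation}

We use the same notations for pairings of any finite ordered set.

\begin{definition}
The Weingarten cumulants $\kappa(P,Q)$ are defined recursively by
$$w(P,Q)=\sum_{\pi\in NC(2k)}\kappa_\pi(P,Q)$$
where $\kappa_\pi(P,Q)=\prod_{V\in\pi}\kappa(P|_V,Q|_V)$ if $P,Q\leq\pi$,
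and $\kappa_\pi(P,Q)=0$ otherwise.
\end{definition}

These are non-crossing analogues of the cumulants of the unitary
Weingarten function in \cite{co}. Each $\kappa(P,Q)$ is a polynomial
in entries of the matrices $w$. Like $w$, it is invariant under
simultaneous rotation of $P,Q$. We have $\kappa=1$ for $k=1$, and for $k=2$:
$$w=\frac1{1-z^2}\begin{pmatrix}1&-z\\-z&1\end{pmatrix},\qquad
\kappa=\frac1{1-z^2}\begin{pmatrix}z^2&-z\\-z&z^2\end{pmatrix}$$

Fix $i<2k$. For $P\in NC_2(2k)$ let $\partial P$ be the pairing of
$[2k]\setminus\{i,i+1\}$ obtained by deleting $\{i,i+1\}$ if this is an
arc, and by joining the partners of $i$ and $i+1$ if not.
We put $\epsilon(P)=1$ in the first case, and $\epsilon(P)=z$ in the second.

The next lemma combines the orthogonality relation used in \cite{brc} with
the method of \cite{krs} for cumulants having products as entries.

\begin{lemma}
If $k\geq2$ and $\{i,i+1\}$ is an arc of $P$, then
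$$\kappa(P,Q)=-z\sum_{P'}\Big(\kappa(P',Q)+\sum_\pi\kappa_\pi(P',Q)\Big)$$
where $P'\neq P$ runs over the pairings with $\partial P'=\partial P$, and
$\pi$ over the non-crossing partitions with two blocks which separate $i$ from $i+1$.
\end{lemma}

\begin{proof}
Let $S,T$ denote non-crossing pairings of $[2k]\setminus\{i,i+1\}$, and
let $S^+$ be $S$ with the arc $\{i,i+1\}$ added. Counting loops gives
$g(S^+,P')=\epsilon(P')g(S,\partial P')$ for every $P'$. So $gw=1$ gives
$$\sum_Tg(S,T)\sum_{\partial P'=T}\epsilon(P')w(P',Q)=\delta_{S^+,Q}$$

By inverting the smaller matrix $g$ we get
\begin{equation}\label{orth}
\sum_{\partial P'=T}\epsilon(P')w(P',Q)=
\begin{cases}w(T,\partial Q)&\text{if }\{i,i+1\}\in Q\\0&\text{otherwise}\end{cases}
\end{equation}

With $\pi$ as in the statement, put
$$\Lambda(T,Q)=\sum_{\partial P'=T}\epsilon(P')\Big(\kappa(P',Q)+\sum_\pi\kappa_\pi(P',Q)\Big)$$

For $k=1$ this equals $1$. We show by induction that it vanishes for $k\geq2$.

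Expand the left side of (\ref{orth}) by Definition 2.1. In each
partition merge the blocks of $i$ and $i+1$, if they are distinct. The
result $\tau$ is non-crossing; let $U$ be its block containing $i,i+1$.
The partitions giving $\tau$ are $\tau$ itself, and those obtained by
splitting $U$ into two non-crossing blocks which separate $i$ from $i+1$.
Also, a pairing $P'\leq\tau$ with $\partial P'=T$ exists only if
$T^+\leq\tau$. It agrees with $T$ outside $U$, and on $U$ it is subject only to
$\partial(P'|_U)=T|_U$. So the left side of (\ref{orth}) equals
$$\sum_{\tau\geq T^+\vee Q}\Lambda(T|_U,Q|_U)\prod_{V\in\tau,\,V\neq U}\kappa(T|_V,Q|_V)$$

The terms with $|U|=2$ add up to the right side of (\ref{orth}), and those
with $2<|U|<2k$ vanish by induction. Hence $\Lambda(T,Q)=0$.

Now take $T=\partial P$, and isolate the term $P'=P$. For this term we have
$\kappa_\pi(P,Q)=0$, because $\pi$ cuts an arc of $P$.
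\end{proof}

We also need an exponential bound, for which a rough constant is enough.

\begin{lemma}
For $0<z\leq1/6$ we have $g\geq z^k$, as symmetric matrices.
\end{lemma}

\begin{proof}
Choose $r>1$ with $2(r^2+r^{-2})=1/z$, so that $r-r^{-1}\geq1$. With
$v_1,\ldots,v_4$ the standard basis of $\mathbb R^4$, put
$$\xi=r(v_1\otimes v_2+v_4\otimes v_3)+r^{-1}(v_2\otimes v_1+v_3\otimes v_4)$$

Let $\xi_P$ be the tensor obtained by placing $\xi$ on each arc of $P$. The
matrix of coefficients of $\xi$ has square $1$, so loops can be
straightened, and each contributes $\|\xi\|^2=1/z$ (see \cite{bcz}, Section 2). Thus
$$\langle\xi_P,\xi_Q\rangle=z^{-|P\vee Q|}=z^{-k}g(P,Q)$$

Consider the orthogonal unit vectors
$$\eta=\frac{rv_1+v_3}{\sqrt{1+r^2}},\qquad\eta'=\frac{rv_2-v_4}{\sqrt{1+r^2}}$$

We have $\langle\xi,\eta\otimes\eta'\rangle=r-r^{-1}$, and $\xi$ is orthogonal to
$\eta\otimes\eta$, $\eta'\otimes\eta$, $\eta'\otimes\eta'$. Let $\eta_Q$ be
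the elementary tensor having $\eta$ at the left ends of the arcs of $Q$, and
$\eta'$ at the right ends. A non-crossing pairing is determined by its
set of left ends. So the $\eta_Q$ are orthonormal, and
$\langle\xi_P,\eta_Q\rangle=\delta_{PQ}(r-r^{-1})^k$. Bessel's inequality now gives
$\|\sum x_P\xi_P\|^2\geq\sum x_P^2$.
\end{proof}

From now on we put $L=864$.

\begin{theorem}
The cumulants on $NC_2(2k)$ have the following properties:
\begin{enumerate}
\item The Taylor series of $(-z)^{d(P,Q)}\kappa(P,Q)$ has nonnegative
coefficients, and is divisible by $z^{2k-2}$.
\item For $0<z\leq1/6$ we have
$$\sum_{P,Q}z^{d(P,Q)}|\kappa(P,Q)|\leq6(Lz^2)^{k-1}$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $\kappa^+=(-1)^d\kappa$ and $\kappa_\pi^+=(-1)^d\kappa_\pi$. Since
$d$ is additive over blocks, $\kappa_\pi^+$ is a product of terms $\kappa^+$.
We claim that the coefficient of $z^j$ in $\kappa^+(P,Q)$ is nonnegative,
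and is zero unless $j+d(P,Q)\geq2k-2$.

This is clear for $k=1$, and for $j<0$. We use induction on $k$, then on
$j$. Every $P$ has an arc $\{i,i+1\}$, and Lemma 2.1 and Proposition 1.1 give
$$\kappa^+(P,Q)=z\sum_{P'}\Big(\kappa^+(P',Q)+\sum_\pi\kappa^+_\pi(P',Q)\Big)$$

Nonnegativity follows. If $z^{j-1}$ occurs in $\kappa^+(P',Q)$, then
$$j+d(P,Q)\geq j-1+d(P',Q)\geq2k-2$$

If $z^{j-1}$ occurs in $\kappa_\pi^+(P',Q)$, then the claim for the two
blocks of $\pi$ gives $j-1+d(P',Q)\geq2k-4$. In this case $i$ and $i+1$ lie on
different loops of $P'\vee Q$, and passing from $P'$ to $P$ merges these
loops. Thus $d(P,Q)=d(P',Q)+1$, and again $j+d(P,Q)\geq2k-2$.

(2) By Lemma 2.2 the rational functions $\kappa^+(P,Q)$ have no pole on
$[0,1/6]$. Their Taylor coefficients being nonnegative, their series converge there,
by Pringsheim's theorem. Definition 2.1 then gives
$0\leq\kappa^+\leq(-1)^dw$ on this interval.

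Let $v$ be the vector with entries $v_{\tilde p}=(-1)^{|p|}$. At $z=1/6$,
Proposition 1.1 and Lemma 2.2 give
$$\sum_{P,Q}z^{d(P,Q)}\kappa^+(P,Q)\leq\langle wv,v\rangle\leq6^k\,\#NC(k)\leq6\cdot24^{k-1}$$

By (1), the left side divided by $z^{2k-2}$ is nondecreasing on
$(0,1/6]$. Since $24\cdot36=L$, this gives the estimate.
\end{proof}

\section{Integration formula}

We now specialize to $z=n^{-1/2}$. For positions $e_r=(i_r,j_r)\in[n]^2$ we put
$$\gamma(e_1,\ldots,e_k)=n\sum_{p,q\in NC(k)}\delta_{pi}\delta_{qj}\,z^{|p|+|q|}\kappa(\tilde p,\tilde q)$$

In particular $\gamma(e)=1$. These numbers become free cumulants once each
$u_e$ is formally split into a product $a_eb_e$. The construction is in
the spirit of the rectangular cumulants of Benaych-Georges (\cite{bg}).

\begin{definition}
On words in letters $a_e,b_e$ we define $K$ by
$$K(a_{e_1}b_{e_1}\ldots a_{e_k}b_{e_k})=\gamma(e_1,\ldots,e_k)/n$$
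$$K(b_{e_k}a_{e_1}b_{e_1}\ldots a_{e_{k-1}}b_{e_{k-1}}a_{e_k})=\gamma(e_1,\ldots,e_k)$$
and by $K=0$ on all other words. For a word $\omega$ of length $m$ we put
$$\varphi(\omega)=\sum_{\pi\in NC(m)}\prod_{V\in\pi}K(\omega|_V)$$
and we extend $\varphi$ by linearity.
\end{definition}

\begin{theorem}
The Haar integral is given by
$$\int u_{e_1}\ldots u_{e_k}=\varphi(a_{e_1}b_{e_1}\ldots a_{e_k}b_{e_k})$$
\end{theorem}

\begin{proof}
Call a pair $(P,Q)$ of non-crossing pairings of a word admissible if each
arc of $P$ joins letters with the same row index, and each arc of $Q$
joins letters with the same column index. Let $o(P)$ be the number of
arcs whose left end is a letter $a$. For a word of even length in which $a$ and $b$
alternate, put
$$K'(\omega)=\sum_{(P,Q)\ {\rm admissible}}z^{o(P)+o(Q)}\kappa(P,Q)$$

Let $\omega$ be the word in the statement. By Theorem 1.1, (\ref{Ww}) and
Definition 2.1, the integral equals $\sum_\pi\prod_VK'(\omega|_V)$, over
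non-crossing partitions with even blocks. Letters $a$ and $b$ alternate in
each such block.

We have $K'=K$ on the first type of word in Definition 3.1. Moving the
last letter of such a word to the front preserves $\kappa$, and lowers
$o(P)$ and $o(Q)$ by one. So $K'=K$ on the second type too. It remains
to show that only these two types occur in a nonzero term.

Observe that if a word of the form
\begin{equation}\label{word}
b_e(a_{f_1}b_{f_1})\ldots(a_{f_r}b_{f_r})a_{e'}
\end{equation}
has an admissible pair, then $e=e'$. Indeed, each outermost arc of $P$
runs from a letter $b$ to a letter $a$, and two successive outermost
arcs are linked by a bracket. So $e,e'$ have the same row index, and by using $Q$,
the same column index.

Now consider a nonzero term, and two successive letters $a_e,b_{e'}$ of a
block. Either they are adjacent in $\omega$, or the letters between them
form a word (\ref{word}) which is a union of blocks. In both cases
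$e=e'$. Thus a block starting with a letter $a$ is of the first type. A
block starting with a letter $b$ has the form (\ref{word}), so by the
observation it is of the second type.
\end{proof}

\begin{proposition}
For $n\geq36$ we have $|\gamma(e_1,\ldots,e_k)|\leq6(L/n)^{k-1}$.
Moreover, for any set $E$ and any $e\in E$, we have
$$\sum_{e_1,\ldots,e_{k-1}\in E}|\gamma(e_1,\ldots,e_{k-1},e)|\leq6(L\theta)^{k-1}$$
\end{proposition}

\begin{proof}
With $d=d(\tilde p,\tilde q)$ we have
\begin{equation}\label{weight}
nz^{|p|+|q|}=n^{1-|p\vee q|}z^d\leq z^d
\end{equation}
so the first bound follows from Theorem 2.1.

For the second one, fix $p,q$, and consider the graph in the proof of
Proposition 1.1. A tuple with $\delta_{pi}\delta_{qj}=1$ assigns a row to
each block of $p$ and a column to each block of $q$, in such a way that
every edge is sent into $E$. In each component we first place one edge. There are
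$|E|$ choices, except in the component of the edge $k$, which is already
sent to $e$. We then place the remaining $d$ vertices along spanning
trees, with at most $D$ choices for each. By $t\leq D$ and Proposition 1.1,
the contribution of $p,q$ is at most
$$t^{|p\vee q|-1}D^dz^d|\kappa(\tilde p,\tilde q)|\leq D^{k-1}z^d|\kappa(\tilde p,\tilde q)|$$

We conclude by Theorem 2.1.
\end{proof}

\section{Analytic transforms}

For a compactly supported probability measure $\rho$, let
$G(x)=\int(x-y)^{-1}d\rho(y)$ be the Cauchy transform. Its inverse near
$c=0$ is $\Phi(c)=1/c+R(c)$, where $R$ is the $R$-transform.

We apply this to the probability measure $d\rho_E(x)=t^{-1}x\,d\nu_E(x)$,
and we define a germ $H$ by
\begin{equation}\label{H}
\Phi(c)=\frac{(1+c)(1+tc)}{c}\,H(c)
\end{equation}

If $\nu_E=\mu_t$ then $\rho_E$ is semicircular, of mean $1+t$ and variance
$t$, so $H=1$. In general $H(0)=1$, and since $R(0)$ is the mean of $\rho_E$, we have
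\begin{equation}\label{var}
H'(0)={\rm Var}(X_E)/t-1
\end{equation}

\begin{theorem}
There is an absolute constant $r_0>0$ such that, for $n\geq36$:
\begin{enumerate}
\item For any $E$, the function $H$ is analytic on $|c|\leq r_0/\sqrt\theta$,
and on this disc $H(c)=1+O(\theta|c|)$.
\item For $X_E=\chi_s$, the function $H$ is analytic on $|c|\leq r_0n$,
and on this disc $H(c)=1+O((1-t)|c|/n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We give $\mathbb C^E$ the sup norm and the pointwise product, and we write
$\langle y\rangle$ for the average of the coordinates of $y$. Put
$$\Gamma_e(y)=\sum_{k\geq2}\ \sum_{e_1,\ldots,e_{k-1}\in E}\gamma(e_1,\ldots,e_{k-1},e)\,y_{e_1}\ldots y_{e_{k-1}}$$

By Proposition 3.1, $\Gamma$ is analytic on $\|y\|\leq1/(2L\theta)$, where
$\|\Gamma(y)\|\leq12L\theta\|y\|$.

With $Z=\sum_{e\in E}a_eb_e$, consider the formal series
$$M=\sum_{m\geq0}\zeta^m\varphi(Z^m),\qquad
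N_e=1+\sum_{m\geq0}\zeta^{m+1}\varphi(b_eZ^ma_e),\qquad y_e=\zeta MN_e$$

Here $\zeta$ counts the letters $a$. We claim that
\begin{equation}\label{MN}
M=1+t\langle y+y\Gamma(y)\rangle,\qquad N=1+y+y\Gamma(y)
\end{equation}

To see this, sort partitions by the block of the first letter. The gaps left by this
block are partitioned independently. For $M$ the block reads
$a_{e_1}b_{e_1}\ldots a_{e_k}b_{e_k}$. The gap after $a_{e_r}$ is empty or is a
word of some $b_{e_r}Z^ma_{e_r}$, and contributes $N_{e_r}$. The gap
after $b_{e_r}$ is a word of some $Z^m$, and contributes $M$. The total
weight is $n^{-1}\gamma(e_1,\ldots,e_k)y_{e_1}\ldots y_{e_k}$. For $N_e$ the
block reads $b_{e_k}a_{e_1}\ldots a_{e_k}$ with $e_k=e$, and the gaps, including the
final one, contribute the same factors. This proves (\ref{MN}).

Put $c=\langle y+y\Gamma(y)\rangle=(M-1)/t$. By Theorem 3.1, $M$ is the
moment series of $X_E$, so $c=G(1/\zeta)$. On the other hand,
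(\ref{MN}) gives $\langle y\rangle=\zeta(1+tc)(1+c)$. By comparing with (\ref{H}) we get
\begin{equation}\label{Hy}
H(c)=c/\langle y\rangle
\end{equation}

(1) In terms of $v=\zeta M/(1-\zeta M)$, the equation $y=\zeta MN$ becomes
$$y=v(1+y\Gamma(y))$$

This determines $y$ as a formal series in $v$. Let $r=\tau/\sqrt\theta$, with
$\tau>0$ a small absolute constant. Since $\theta\leq1$, the map
$y\Gamma(y)$ is defined on $\|y\|\leq3r$, where it is $O(\tau^2)$. By
Cauchy's estimates it has Lipschitz constant $O(\tau^2/r)$ on
$\|y\|\leq2r$. So for $|v|\leq r$ the right side of our equation is a
contraction of this last ball. The fixed point is analytic in $v$, as a uniform limit
of iterates, and satisfies $y_e=v(1+O(\tau^2))$. It follows that
$$c=\langle y\rangle(1+O(\theta|v|))=v(1+O(\tau))$$

By Rouch\'e's theorem $v$ is an analytic function of $c$ on $|c|\leq r/2$,
with $|v|\leq2|c|$. Now (\ref{Hy}) gives the assertion.

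(2) Here all the $y_e$ are equal by symmetry, and we regard $y$ as a scalar.
Then $c=y(1+\Gamma(y))$ with $\Gamma(y)=\sum_{k\geq2}\gamma_ky^{k-1}$. By averaging
over $e$ and using (\ref{weight}),
\begin{equation}\label{gk}
\gamma_k=\sum_{p,q\in NC(k)}t^{|p\vee q|-1}z^{d(\tilde p,\tilde q)}\kappa(\tilde p,\tilde q)
\end{equation}

For $s=n$ we have $H=1$ by (\ref{known}), hence $\Gamma=0$. So for $k\geq2$ the sum
(\ref{gk}) vanishes at $t=1$. By subtracting this value and using Theorem 2.1, we get
$$|\gamma_k|\leq6(k-1)(1-t)(L/n)^{k-1}$$

Thus $\Gamma(y)=O((1-t)|y|/n)$ on $|y|\leq n/(2L)$. By Rouch\'e's theorem, for $r_0$ small,
$y$ is an analytic function of $c$ on $|c|\leq r_0n$, with $|y|\leq2|c|$.
Since $H=1+\Gamma(y)$, we are done.
\end{proof}

For $s=1$ we have $\rho_E=\delta_1$, hence $y=c+c^2/n$, and
$\gamma_k=(-1/n)^{k-1}C_{k-1}$, where $C_k$ denotes the Catalan number. In view of
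(\ref{gk}), the bound in Theorem 2.1 (2) is optimal up to the values of
the constants.

We need next a quantitative form of the principle in \cite{bv}: a measure
whose $R$-transform is almost affine on a large disc has an almost
semicircular density.

\begin{lemma}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let
$m\in\mathbb R$, $\lambda>0$ and $0\leq\varepsilon\leq\varepsilon_0$. Assume that the
$R$-transform of $\rho$ is analytic on $|c|\leq4/\sqrt\lambda$, and that on this disc
$$|R(c)-m-\lambda c|\leq\varepsilon\sqrt\lambda$$
Then $\rho$ is supported by an interval $[x_-,x_+]$, on which
$$d\rho(x)=f(x)\frac{\sqrt{(x_+-x)(x-x_-)}}{2\pi\lambda}\,dx$$
with $f$ analytic, $f=1+O(\varepsilon)$, and
$x_\pm=m\pm2\sqrt\lambda+O(\varepsilon\sqrt\lambda)$. Moreover:
\begin{enumerate}
\item $x_-$ is the maximum of $\Phi$ on $[-2/\sqrt\lambda,0)$, and $x_+$ is its
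minimum on $(0,2/\sqrt\lambda]$.
\item For $x\notin[x_-,x_+]$ we have $|G(x)|\leq2/\sqrt\lambda$ and $\Phi(G(x))=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By an affine change of variable we can assume $m=0$, $\lambda=1$. On
$|c|\leq3$ we have $c^2\Phi'(c)=c^2-1+O(\varepsilon)$. By Rouch\'e's theorem this function has
exactly two zeros there, $c_\pm=\pm1+O(\varepsilon)$, which are real by symmetry. We put
$x_\pm=\Phi(c_\pm)=\pm2+O(\varepsilon)$, and (1) follows from the sign of $\Phi'$.

The function $c(\Phi(c)-x_\pm)=(c\mp1)^2+O(\varepsilon)$ has a double zero at
$c_\pm$. Its quotient by $(c-c_\pm)^2$ is $1+O(\varepsilon)$ on $|c|=3$, hence on $|c|\leq3$.
So it has an analytic square root $B_\pm(c)=c\mp1+O(\varepsilon)$, and
$B_\pm(0)=\mp1$. The function
$$\psi=\frac{B_-+B_+}{B_--B_+}=c+O(\varepsilon)$$
vanishes at $0$, and by construction
$$\Phi=J\circ\psi,\qquad J(\zeta)=\frac{x_++x_-}2+\frac{x_+-x_-}4\left(\zeta+\frac1\zeta\right)$$

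By Rouch\'e's theorem again, $\psi$ has an analytic inverse
$\phi(\zeta)=\zeta+O(\varepsilon)$ on $|\zeta|\leq2$. Its Taylor coefficients are real, and satisfy
$\phi_j=\delta_{j1}+O(2^{-j}\varepsilon)$.

For $x\notin[x_-,x_+]$ let $\zeta(x)$ be the solution of $J(\zeta)=x$ in the
unit disc. We have $G(x)=\phi(\zeta(x))$ near infinity, hence on the upper
half-plane. So $G$ extends continuously to $\mathbb R$, with real values outside
$[x_-,x_+]$. By Stieltjes inversion $\rho$ is supported by this interval, and (2)
follows. Its density at $x=J(e^{i\alpha})$, $0\leq\alpha\leq\pi$, is
$\pi^{-1}\sum\phi_j\sin j\alpha$. This is the formula in the statement, with
$$f(x)=\frac4{x_+-x_-}\sum_{j\geq1}\phi_j\frac{\sin j\alpha}{\sin\alpha}$$

This is a Chebyshev series with geometrically decreasing coefficients. So $f$ is
analytic near $[x_-,x_+]$, and equals $1+O(\varepsilon)$ on it.
\end{proof}

\section{Asymptotic laws}

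We first pass from $\rho_E$ back to $\nu_E$. Some care is needed for $t$ close to
$1$, where the support approaches the pole of $1/x$.

\begin{lemma}
Assume that $\rho_E$ satisfies the hypotheses of Lemma 4.1, and that on the
same disc $H$ is analytic, with $|H-1|\leq h\leq1/2$. Then with $I=[x_-,x_+]$,
$$\nu_E=(1-t)_+\,\delta_0+\frac t\lambda\,f\,\sigma_I$$
If in addition $t/2\leq\lambda\leq t$, then
$|x_\pm-(1\pm\sqrt t)^2|\leq h(1\pm\sqrt t)^2$, and
$$d_{TV}(\nu_E,\mu_t)=O\left(\min(1,t)\Big(\varepsilon+\frac t\lambda-1\Big)+h\sqrt t+h^2(1+t)\right)$$
\end{lemma}

\begin{proof}
We have $x_-\geq0$ because $X_E\geq0$, and Lemma 4.1 gives $\nu_E$ on
$(0,\infty)$. Let $A>0$ be the mass of this part. When $x$ increases to $0$,
$G(x)$ tends to $-A/t$, so $\Phi(-A/t)=0$ by Lemma 4.1 (2). Since $H$ does not
vanish, (\ref{H}) gives $A\in\{1,t\}$. By (\ref{rank}) we get $A=\min(1,t)$.

The function $(1+c)(1+tc)/c$ has maximum $(1-\sqrt t)^2$ on $c<0$, and
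minimum $(1+\sqrt t)^2$ on $c>0$. These are attained at $-1/\sqrt t$ and $1/\sqrt t$, which
belong to the intervals in Lemma 4.1 (1). On these intervals $H$ takes
values in $[1-h,1+h]$, and the estimate for $x_\pm$ follows.

In particular $\sqrt{x_\pm}$ is within $h(1+\sqrt t)$ of $|1\pm\sqrt t|$. Let
$I'$ be the smallest interval containing $I$ and $I_t$. Each of
$\sigma_I,\sigma_{I_t},\sigma_{I'}$ has mass
$$\left(\min(1,\sqrt t)+O(h(1+\sqrt t))\right)^2=\min(1,t)+O(h\sqrt t+h^2(1+t))$$

Since $\sigma_{I'}$ dominates the other two measures, the norm of
$\sigma_I-\sigma_{I_t}$ is bounded by an error term of the same form. Finally,
$(t/\lambda)f\sigma_I$ has mass $\min(1,t)$, so it differs in norm from $\sigma_I$
by at most $\min(1,t)\sup|1-\lambda/(tf)|$.
\end{proof}

\begin{theorem}
Let $E\subset[n]^2$ be any nonempty set, and put $\eta=D/n+D/|E|$.
\begin{enumerate}
\item If $\eta\leq\eta_0$, where $\eta_0>0$ is an absolute constant, then
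$$\nu_E=(1-t)_+\,\delta_0+f\,\sigma_{[x_-,x_+]}$$
with $f$ analytic, $f=1+O(\eta)$, and $x_\pm=(1\pm\sqrt t)^2(1+O(\theta/\sqrt t))$.
\item In all cases, $d_{TV}(\nu_E,\mu_t)=O(D/n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $\eta=\theta(1+1/t)\geq2\theta/\sqrt t$. For $\eta$ small we have $n\geq36$, and
Theorem 4.1 (1) applies on $|c|\leq4/\sqrt t$. On this disc $H-1=O(\theta/\sqrt t)$, and
$$R(c)-(1+t)-tc=(1+c)(1+tc)\frac{H(c)-1}c=O\left(\frac{\theta(1+t)}{\sqrt t}\right)=O(\eta\sqrt t)$$

So Lemma 5.1 applies with $m=1+t$, $\lambda=t$, $\varepsilon=O(\eta)$ and $h=O(\theta/\sqrt t)$.

(2) If $\eta\leq\eta_0$, the three error terms in Lemma 5.1 are
$O(\theta)$, $O(\theta)$ and $O(\theta\eta)$. Otherwise we have $\theta>\eta_0/2$ or
$t<2\theta/\eta_0$. In the first case there is nothing to prove. In the
second case both measures give mass at least $1-t$ to $0$, by
(\ref{rank}), so their distance is at most $t=O(\theta)$.
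\end{proof}

For diagonal coefficients, a small change of parameter gives a statement
which covers bounded $s$ as well, and which becomes exact at $s=n$.

\begin{theorem}
Put $t=s/n$ and $\lambda=(s-1)/(n-1)$.
\begin{enumerate}
\item There is an absolute constant $n_0$ such that for $n\geq n_0$ and $2\leq s\leq n$,
$${\rm law}(\chi_s)=(1-t)\,\delta_0+\frac t\lambda\,f\,\sigma_{[x_-,x_+]}$$
where $[x_-,x_+]\subset I_t$, the function $f$ is analytic, and
$$f=1+O\left(\frac{1-t}{\sqrt{ns}}\right),\qquad x_\pm=(1\pm\sqrt\lambda)^2+O\left(\frac{1-t}n\right)$$
\item For all $n\geq4$ and $1\leq s\leq n$,
$$d_{TV}({\rm law}(\chi_s),\mu_t)\asymp\frac{1-t}n$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $t-\lambda=(1-t)/(n-1)$ and $t/2\leq\lambda\leq t$. By (\ref{known}) and
(\ref{var}) we have $H'(0)=\lambda-t$. Theorem 4.1 (2) and the Schwarz lemma give
\begin{equation}\label{H2}
H(c)=1-(t-\lambda)c+H_2(c),\qquad H_2(c)=O((1-t)|c|^2/n^2)
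\end{equation}

Since $4/\sqrt\lambda\leq4\sqrt n$, this holds on $|c|\leq4/\sqrt\lambda$ for $n$ large. By (\ref{H}),
$$R(c)=1+\lambda+\lambda c-t(t-\lambda)c(1+c)+\frac{(1+c)(1+tc)}cH_2(c)$$

On this disc the last two terms are $O((1-t)/n)$ and $O((1-t)/(ns))$. So
Lemmas 4.1 and 5.1 apply with $m=1+\lambda$, and with $\varepsilon$ and $h$ both
$O((1-t)/\sqrt{ns})$. This proves everything except the inclusion.

By (\ref{H2}) we have
$$H\left(\pm\frac1{\sqrt t}\right)=1\mp\frac{1-t}{(n-1)\sqrt t}\left(1+O\Big(\frac1{\sqrt{ns}}\Big)\right)$$

For $n$ large, Lemma 4.1 (1) then gives
$$x_+\leq\Phi(1/\sqrt t)\leq(1+\sqrt t)^2,\qquad x_-\geq\Phi(-1/\sqrt t)\geq(1-\sqrt t)^2$$

(2) Assume first $n\geq n_0$ and $s\geq2$. We have $t/\lambda-1=O((1-t)/s)$, and with
the above values of $\varepsilon,h$, each error term in Lemma 5.1 is
$O((1-t)/n)$. For the lower bound, (\ref{known}) gives
\begin{equation}\label{second}
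\int(x-1)^2\,d(\mu_t-\nu_E)=\frac{t(1-t)}{n-1}
\end{equation}

The two measures have the same mass at $0$, and are otherwise carried by
$I_t$, where $(x-1)^2\leq9t$. So their distance is at least $(1-t)/(9n)$.

For $s=1$ the distance is exactly $1/n$. There remain finitely many
cases, with $n<n_0$. In these the distance vanishes if and only if $s=n$, by
(\ref{known}) and (\ref{second}).
\end{proof}

The case of large variance requires no assumption on $D$.

\begin{theorem}
Let $E$ depend on $n$, and put $\lambda={\rm Var}(X_E)$. Assume that
$t\to\infty$ and $t=o(\lambda^{3/2})$. Then for $n$ large, $(X_E-t)/\sqrt\lambda$ has a
density, whose support is an interval. The ends of this interval tend to $\pm2$, and
the density tends uniformly to the standard semicircle density.
\end{theorem}

\begin{proof}
Since $\theta\leq1$, Theorem 4.1 (1) applies on $|c|\leq r_0$. Together with
(\ref{var}) it gives $\lambda=O(t)$ and $H(c)=1+(\lambda/t-1)c+O(|c|^2)$. Hence
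$$R(c)=t+\lambda/t+\lambda c+O(|c|+t|c|^2)$$

We have $\lambda\to\infty$. So Lemma 4.1 and the first part of Lemma 5.1 apply, with
$m=t+O(1)$, $h=O(\lambda^{-1/2})$ and $\varepsilon=O(1/\lambda+t/\lambda^{3/2})=o(1)$. There is no atom
because $t>1$, and $t/x\to1$ uniformly on $[x_-,x_+]$ because $\lambda=O(t)$.
\end{proof}

When $E=[l]\times[m]$, the variable $X_E$ is called free hypergeometric.
Theorem 3.5 of \cite{bbc} proves convergence in moments in the two regimes below.

\begin{corollary}
As $l,m,n\to\infty$, the free hypergeometric variables superconverge:
\begin{enumerate}
\item To $\mu_{t_0}$, if $lm/n\to t_0\in(0,\infty)$.
\item To the semicircle law, after normalization, if $l/n$ has a limit in
$(0,1)$ and $m/n\to0$.
\end{enumerate}
That is, apart from the atom at $0$ in (1), the laws eventually have
densities, on intervals whose ends converge. The densities converge
uniformly, a neighborhood of $0$ being excluded when $t_0=1$.
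\end{corollary}

\begin{proof}
In (1) we have $\eta=(t+1)/\min(l,m)\to0$, and Theorem 5.1 applies. In (2),
Theorem 1.1 with $k=2$ gives
$$\lambda=t\,\frac{(n-l)(n-m)}{n(n-1)}$$
Thus $t\to\infty$, the ratio $\lambda/t$ has a positive limit, and Theorem 5.3 applies.
\end{proof}

\section{Strong convergence}

Theorem 3.1 also controls several variables at once. We use the Fock
space model for a family with prescribed free cumulants, due to Voiculescu
and Nica (\cite{ns}, Lecture 21).

\begin{theorem}
Let $E_1,\ldots,E_r\subset[n]^2$ be disjoint sets depending on $n$, with $r$ fixed.
Assume that $|E_l|/n\to t_l\in(0,\infty)$, and that their union has $D=o(n)$. Let
$Y_1,\ldots,Y_r$ be free self-adjoint variables with laws $\mu_{t_1},\ldots,\mu_{t_r}$, in a
$C^*$-algebra with a faithful trace. Then $X=(X_{E_l})$ converges in moments to $Y=(Y_l)$, and
$$\lim_{n\to\infty}\|F(X)\|=\|F(Y)\|$$
for every noncommutative polynomial $F$ with matrix coefficients.
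\end{theorem}

\begin{proof}
Let $E$ be the union, with parameters $t,\theta$. Consider the full Fock
space over the Hilbert space with orthonormal basis $\{a_e,b_e\mid e\in E\}$,
and let $\ell$ denote left creation. For a word $\omega$ let $\bar\omega$ be the reversed
word, viewed as a tensor, and let $\#\omega$ be its number of letters $a$. Put
\begin{align*}
T(a_e)&=z\,\ell(a_e)^*+\sum_\omega K(\omega a_e)z^{-\#\omega}\ell(\bar\omega)\\
T(b_e)&=\ell(b_e)^*+\sum_\omega K(\omega b_e)z^{-\#\omega}\ell(\bar\omega)
\end{align*}

We will see that these series, grouped by length, converge in norm for $n$
large. The vacuum moments of these operators are given by $\varphi$. Indeed, the nonzero
terms correspond to non-crossing partitions: the last letter of a block
creates the other letters, which are then annihilated one by one, and
the powers of $z$ cancel. By Theorem 3.1 the operators
$$X_l'=\sum_{e\in E_l}T(a_e)T(b_e)$$
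have the same joint moments as the variables $X_{E_l}$.

By Definition 3.1, with $A_e=z\,\ell(a_e)^*+\ell(b_e)$, we have
$$T(a_e)=A_e+\sum_{k\geq2}\ell(\xi_{ek}),\qquad T(b_e)=A_e^*+\sum_{k\geq2}\ell(\xi_{ek}')$$

Here $\xi_{ek},\xi'_{ek}$ are tensors of length $2k-1$, whose coefficients are the
numbers $\gamma(e_1,\ldots,e_{k-1},e)$ multiplied by $z^{1-k}$ and $z^{2-k}$
respectively. By multiplying the two bounds in Proposition 3.1 we get
$$\|\xi_{ek}\|\leq\beta_k,\qquad\|\xi_{ek}'\|\leq z\beta_k,\qquad\beta_k=6(L\sqrt\theta)^{k-1}$$

For fixed $k$ the tensors $\xi_{ek}$ are orthogonal, because $\xi_{ek}$ ends with
$b_e$. So the row $(\ell(\xi_{ek}))_e$ has norm at most $\beta_k$. The column
$(\ell(\xi'_{ek}))_e$ has norm at most $\sqrt t\,\beta_k$, and the row $(A_e)_e$ has
norm at most $1+\sqrt t$. Since $X_l'$ is the product of a row by a column, we obtain
\begin{equation}\label{close}
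\|X_l'-Y_l'\|=O((1+t)\sqrt\theta),\qquad Y_l'=\sum_{e\in E_l}A_eA_e^*
\end{equation}

The $A_e$ are $*$-free generalized circular elements, in the sense of
\cite{sh}. The $k$-th moment of $A_eA_e^*$ is
$\sum_Pz^{2o(P)}=\sum_pn^{-|p|}$, so its law is $\mu_{1/n}$. Hence the $Y_l'$ are
free, with laws $\mu_{|E_l|/n}$. With $\ell'$ denoting right creation, the
operators $\ell'(a_e)+z\,\ell'(b_e)^*$ and their adjoints commute with all the
$A_{e'}$, and the vacuum is cyclic for them. So the vacuum state is faithful on the
$C^*$-algebra generated by $Y'$, and $\|F(Y')\|$ depends only on the joint law of $Y'$.

A free family with laws $\mu_{\tau_1},\ldots,\mu_{\tau_r}$ is also realized, with
cyclic vacuum, by the operators $(\ell_l+\sqrt{\tau_l})(\ell_l+\sqrt{\tau_l})^*$ on the full Fock
space over $\mathbb C^r$. These are norm continuous in the parameters. Thus
$Y'\to Y$ in moments, and $\|F(Y')\|\to\|F(Y)\|$.

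By (\ref{close}) we get $X\to Y$ in moments, which implies
$\liminf\|F(X)\|\geq\|F(Y)\|$. For the converse, form the polynomial $S=F^*F$, with
the indeterminates regarded as self-adjoint. Since $X$ and $X'$ have the same moments,
$$\|F(X)\|^2=\lim_{k\to\infty}\left(\Big({\rm tr}\otimes\int\Big)\big(S(X)^k\big)\right)^{1/k}\leq\|S(X')\|$$

By (\ref{close}), the right side is $\|F(Y')\|^2+o(1)$.
\end{proof}

\begin{corollary}
At any finite set of times $t\in(0,1]$, the process $\chi_{\lfloor tn\rfloor}$ converges
strongly to the free Poisson process.
\end{corollary}

\begin{proof}
Apply Theorem 6.1 to the increments, for which $D=1$.
\end{proof}

The method applies also to the free orthogonal algebra $A_o(n)$. By the
moment formula in \cite{bo}, the variable $\sqrt{n/s}\,(u_{11}+\ldots+u_{ss})$ of
this algebra is even, with moments $\sum w(P,Q)s^{-d(P,Q)}$, where now $z=1/n$. Its
free cumulant of order $2k$ is therefore $\sum\kappa(P,Q)s^{-d(P,Q)}$, which for $n\geq6$ has
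modulus at most $6(L/(ns))^{k-1}$ by Theorem 2.1. So for $n$ large Lemma 4.1 applies with
$\varepsilon=O(1/(ns))$, and the superconvergence found in \cite{bcz} for $s=1$
holds uniformly in $s$.

We have not tried to optimize the constants, and we have no closed
formula for the function $f$. Some restriction on $n$ is needed in Theorem
5.2 (1): for $n=4$, the continuous part of the law of $\chi_2$ is
uniform on $[0,2]$ (\cite{pa}). We do not know whether $n_0=5$ is enough.

\begin{thebibliography}{99}

\bibitem{bbc}T. Banica, J. Bichon and S. Curran, Quantum automorphisms of twisted group algebras and free hypergeometric laws, {\em Proc. Amer. Math. Soc.} {\bf 139} (2011), 3961--3971.

\bibitem{bo}T. Banica and B. Collins, Integration over compact quantum groups, {\em Publ. Res. Inst. Math. Sci.} {\bf 43} (2007), 277--302.

\bibitem{bc}T. Banica and B. Collins, Integration over quantum permutation groups, {\em J. Funct. Anal.} {\bf 242} (2007), 641--657.

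\bibitem{pa}T. Banica and B. Collins, Integration over the Pauli quantum group, {\em J. Geom. Phys.} {\bf 58} (2008), 942--961.

\bibitem{bcz}T. Banica, B. Collins and P. Zinn-Justin, Spectral analysis of the free orthogonal matrix, {\em Int. Math. Res. Not.} (2009), 3286--3309.

\bibitem{bcs}T. Banica, S. Curran and R. Speicher, De Finetti theorems for easy quantum groups, {\em Ann. Probab.} {\bf 40} (2012), 401--435.

\bibitem{bhj}A. D. Barbour, L. Holst and S. Janson, {\em Poisson approximation}, Oxford University Press (1992).

\bibitem{bg}F. Benaych-Georges, Rectangular random matrices, related convolution, {\em Probab. Theory Related Fields} {\bf 144} (2009), 471--515.

\bibitem{bv}H. Bercovici and D. Voiculescu, Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables, {\em Probab. Theory Related Fields} {\bf 103} (1995), 215--222.

\bibitem{br}M. Brannan, Strong asymptotic freeness for free orthogonal quantum groups, {\em Canad. Math. Bull.} {\bf 57} (2014), 708--720.

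\bibitem{brc}M. Brannan and B. Collins, Dual bases in Temperley-Lieb algebras, quantum groups, and a question of Jones, {\em Quantum Topol.} {\bf 9} (2018), 715--748.

\bibitem{co}B. Collins, Moments and cumulants of polynomial random variables on unitary groups, the Itzykson-Zuber integral, and free probability, {\em Int. Math. Res. Not.} (2003), 953--982.

\bibitem{cs}S. Curran and R. Speicher, Asymptotic infinitesimal freeness with amalgamation for Haar quantum unitary random matrices, {\em Comm. Math. Phys.} {\bf 301} (2011), 627--659.

\bibitem{ks}V. Kodiyalam and V. S. Sunder, Temperley-Lieb and non-crossing partition planar algebras, {\em Contemp. Math.} {\bf 456} (2008), 61--72.

\bibitem{krs}B. Krawczyk and R. Speicher, Combinatorics of free cumulants, {\em J. Combin. Theory Ser. A} {\bf 90} (2000), 267--292.

\bibitem{ns}A. Nica and R. Speicher, {\em Lectures on the combinatorics of free probability}, Cambridge University Press (2006).

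\bibitem{sh}D. Shlyakhtenko, Free quasi-free states, {\em Pacific J. Math.} {\bf 177} (1997), 329--368.

\bibitem{wa}S. Wang, Quantum symmetry groups of finite spaces, {\em Comm. Math. Phys.} {\bf 195} (1998), 195--211.

\end{thebibliography}

\end{document}
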